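\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}{\overline}
\newcommand{\E}{\mathrm{E}}
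\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ch}{\mathbf{ch}}

\begin{document}

\title[Blocks and extensions in category $\mathcal{O}$]
{Blocks and extensions in category $\mathcal{O}$
for truncated current and local map algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a reductive Lie algebra and $A$ a finite dimensional local
commutative algebra. We determine the blocks of category $\cO$ for
$\fg\otimes A$ and of its thick version, and prove extension fullness for
both. For all truncated current algebras, and for all algebras
$\mathfrak{sl}_2\otimes A$, we express the extensions of every degree between
simple objects in terms of the classical category $\cO$ of a Levi subalgebra
of $\fg$. In particular, this describes the Gabriel quivers of all blocks.
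\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Category $\cO$ was introduced in \cite{BGG} for semi-simple Lie algebras.
Its blocks, and the extensions between its simple objects, are governed by the
Weyl group and Kazhdan--Lusztig combinatorics, see \cite{Hu}. For a
non-reductive Lie algebra, a block may contain infinitely many simple objects,
Verma modules may have infinite length, and projective objects may be missing.

Mazorchuk and S\"oderberg \cite{MS} studied the Takiff algebra
$\mathfrak{sl}_2\otimes\C[t]/(t^2)$. They found the blocks and the Gabriel
quivers of category $\cO$ and of its thick version $\tO$, and proved that
$\tO$ is extension full in the category of all modules. Chaffe \cite{Ch}, for
$n=1$, and Chaffe and Topley \cite{CT}, for all $n$, considered the truncated
current algebras $\fg\otimes\C[t]/(t^{n+1})$ with $\fg$ reductive. They
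obtained a necessary condition for linkage from central characters, and
constructed equivalences which reduce the study of $\cO$ to highest weights
vanishing on $\fh\otimes t^n$. This determines composition multiplicities by
induction on $n$. Closed character formulas for almost all simple modules were
recently given in \cite{CHZ}. Extensions cannot be computed by the same
induction, since $\fg\otimes t^n$ may annihilate two modules and act
non-trivially on an extension of them. Extensions between \emph{finite
dimensional} simple modules are studied in \cite{CG,Ko,BDMN}.

Here we consider the map algebra $\fg\otimes A$, where $\fg$ is any reductive
Lie algebra and $A=\C\oplus\m$ is any finite dimensional local commutative
algebra. The simple objects $L(\lambda,\mu)$ are indexed by $\lambda\in\fh^*$
and $\mu\in(\fh\otimes\m)^*$. The coadjoint stabilizer of $\mu$ has the form
$\fl\ltimes\fu$, with $\fl$ a Levi subalgebra of $\fg$ and $\fu$ nilpotent.
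Let $\cX$ be $\cO$ or $\tO$, let $\cX^{\fl}$ be the corresponding classical
category for $\fl$, and let $S(\lambda)$ denote the simple objects of
$\cX^{\fl}$. We prove the following.
\begin{itemize}
\item If $A=\C[t]/(t^{n+1})$, or if $\fg=\mathfrak{sl}_2$, then, for all
$\lambda,\nu,\mu$ and $i$,
\[
\Ext^i_{\cX}(L(\lambda,\mu),L(\nu,\mu))\cong\bigoplus_{p+q=i}
\Ext^p_{\cX^{\fl}}\big(H_q(\fu)\otimes S(\lambda+\delta),S(\nu+\delta)\big),
\]
where $\delta$ is an explicit weight depending on $\mu$. This is the main
result, see Theorem~\ref{thmext}. It yields the Gabriel quivers and the global
dimensions of all blocks, see Theorem~\ref{thmquiver} and
Corollary~\ref{corgl}.
\item For all $\fg$ and all $A\neq\C$, the modules $L(\lambda,\mu)$ and
$L(\nu,\mu')$ lie in the same block if and only if $\mu=\mu'$ and
$\lambda-\nu$ is an integral combination of weights of $\fu$, see
Theorem~\ref{thmblocks}. The proof gives the characters of all simple objects,
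see Theorem~\ref{thmchar}.
\item For all $\fg$ and $A$, the category $\tO$ is extension full in the
category of all modules, and $\cO$ is extension full in the category of weight
modules, see Theorem~\ref{thmfull}.
\end{itemize}
The three main results of \cite{MS} concern the case $\fg=\mathfrak{sl}_2$,
$A=\C[t]/(t^2)$, with $i=1$ in the first item. In that case our formula also
corrects one pair of arrows in \cite{MS}, see Subsection~\ref{s7.3}. For
truncated currents, the second item is close to what one can extract from
\cite{CT}. Its point is that $A$ is arbitrary, and its proof does not use the
center of the enveloping algebra. For general $\fg$ and $A$, we prove the
first item whenever certain ideals of $A$ attached to $\mu$ form a chain. We
do not know whether it holds without this assumption, and we make no claim
about Yoneda products.

Section~\ref{s2} contains notation and homological preliminaries, and
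Section~\ref{s3} treats extension fullness. In Section~\ref{s4} we show how to
change the Borel subalgebra without changing extensions between simple
modules. This is applied to blocks in Section~\ref{s5} and to the main theorem
in Section~\ref{s6}. Gabriel quivers are the subject of Section~\ref{s7}.

\section{Map algebras and their modules}\label{s2}

\subsection{Map algebras}\label{s2.1}

The ground field is $\C$. Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a finite
dimensional reductive Lie algebra with roots $\Phi$, positive roots $\Phi^+$
and Borel subalgebra $\fb=\fh\oplus\fn_+$. Choose $e_\beta\in\fg_\beta$ such
that $h_\beta=[e_\beta,e_{-\beta}]$ is the coroot of $\beta\in\Phi$. Fix a
Chevalley involution $\omega$ of $\fg$, so that $\omega|_{\fh}=-1$.

Let $A$ be a finite dimensional commutative unital local algebra with maximal
ideal $\m$. For $\fk\subset\fg$, put $\ov{\fk}=\fk\otimes A$. The bracket of
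$\ov{\fg}$ is $[x\otimes a,y\otimes b]=[x,y]\otimes ab$. We identify $\fg$
with $\fg\otimes1$ and extend $\omega$ by $A$-linearity. Functionals
$\lambda\in\fh^*$ and $\mu\in(\fh\otimes\m)^*$ are extended by zero along
\[
\ov{\fg}=\ov{\fn}_-\oplus\fh\oplus(\fh\otimes\m)\oplus\ov{\fn}_+.
\]

\subsection{Weight modules}\label{s2.2}

Let $\fk$ be a subalgebra of $\ov{\fg}$ containing $\fh$. If $\fh$ acts
locally finitely on a $\fk$-module $M$, then $\supp(M)\subset\fh^*$ denotes
the set of generalized weights of $M$. We call $M$ a \emph{weight module} if
$\fh$ acts diagonalizably. Then $M=\bigoplus_\gamma M_\gamma$, and
$M^\circ=\bigoplus_\gamma(M_\gamma)^*$ is a submodule of the dual module
$M^*$. If $\omega(\fk)=\fk$, we write $M^\star$ for the twist of $M^\circ$ by
$\omega$. On weight modules with finite dimensional weight spaces, $\circ$ and
$\star$ are exact dualities, and $\star$ preserves the character
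$\ch(M)=\sum_\gamma\dim(M_\gamma)\ee^\gamma$.

\subsection{(Thick) category $\cO$}\label{s2.3}

As in \cite{MS}, let $\tO$ be the category of finitely generated
$\ov{\fg}$-modules on which $U(\ov{\fb})$ acts locally finitely, and let $\cO$
be its full subcategory of weight modules. Throughout, $\cX\in\{\cO,\tO\}$.

The Verma module
$\Delta(\lambda,\mu)=\Ind_{\ov{\fb}}^{\ov{\fg}}\C_{\lambda+\mu}$ has a unique
simple quotient $L(\lambda,\mu)$. Comparing highest weights gives
$L(\lambda,\mu)^\star\cong L(\lambda,\mu)$. Each object of $\cX$ is a quotient
of a module induced from a finite dimensional $\ov{\fb}$-module. By Lie's
theorem, it has a finite filtration by highest weight modules, that is,
quotients of Verma modules. Hence the $L(\lambda,\mu)$ are the simple objects
of $\cX$.

A module has \emph{type $\mu$} if $x-\mu(x)$ acts on it locally nilpotently,
for all $x\in\fh\otimes\m$. Such $x$ are $\mathrm{ad}$-nilpotent, so $\cX$ is
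the direct sum, over $\mu$, of its subcategories of modules of type $\mu$. For
$M\in\cO$ of type $\mu$, there is a unique expansion
\[
\ch(M)=\sum_\nu[M:L(\nu,\mu)]\,\ch(L(\nu,\mu)).
\]
The coefficient $[M:L(\nu,\mu)]\in\Z_{\geq0}$ is non-zero exactly when
$L(\nu,\mu)$ is a subquotient of $M$. This is the usual argument with local
composition series, see \cite{DGK}.

\subsection{The stabilizer of $\mu$}\label{s2.4}

Fix $\mu\in(\fh\otimes\m)^*$. All notation of this subsection depends on
$\mu$. For $\beta\in\Phi$, set
\[
J_\beta=\{a\in A:\mu(h_\beta\otimes aA)=0\},\qquad
I_\beta=J_\beta\cap\m,\qquad d_\beta=\dim(A/J_\beta).
\]
Then $J_\beta=J_{-\beta}$ is an ideal of $A$. Since $\mu(h_\beta)=0$, we have
$J_\beta\neq\m$, that is, $d_\beta\neq1$. Put
\[
\Phi_0=\{\beta:J_\beta=A\},\qquad \Phi_1=\{\beta:I_\beta\neq0\},\qquad
\delta=\frac12\sum_{\beta\in\Phi^+}d_\beta\beta .
\]

For an ideal $J$ of $A$, the inclusion $J\subset J_\beta$ means that
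$\mu(h_\beta\otimes J)=0$, a linear condition on $h_\beta$. Hence the roots
satisfying it form the intersection of $\Phi$ with a subspace. We may thus
choose $y_J\in\fh$, on which all roots are real, such that
\begin{equation}\label{eqy}
\beta(y_J)=0\quad\Longleftrightarrow\quad J\subset J_\beta.
\end{equation}
It follows that $\Phi_0$ is the root system of a Levi subalgebra
$\fl\supset\fh$ of $\fg$, which need not be standard. It also follows that
$J_{w\beta}=J_\beta$, for $w$ in the Weyl group $W_0$ of $\fl$, and that
\begin{equation}\label{eqcap}
J_\beta\cap J_\gamma\subset J_{\beta+\gamma},\qquad
\text{if }\beta,\gamma,\beta+\gamma\in\Phi.
\end{equation}
The coadjoint stabilizer of $\mu$ in $\ov{\fg}$ is
\[
\fs=\ov{\fh}\oplus\bigoplus_{\beta\in\Phi}\fg_\beta\otimes J_\beta
=\fl\ltimes\fu,\qquad\text{where}\quad
\fu=(\fh\otimes\m)\oplus\bigoplus_{\beta\in\Phi}\fg_\beta\otimes I_\beta.
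\]
The homology $H_q(\fu)$, with trivial coefficients, is a finite dimensional
semi-simple $\fl$-module. We use the positive roots
$\Phi_0^+=\Phi_0\cap\Phi^+$ for $\fl$ and write $\cX^{\fl}$ for the category
$\cX$ of the pair $(\fl,\C)$. Its Verma modules and simple modules are denoted
by $\Delta^{\fl}(\lambda)$ and $S(\lambda)$.

\subsection{Extension groups}\label{s2.5}

Set $\fa=\fh$ if $\cX=\cO$, and $\fa=0$ if $\cX=\tO$. For a subalgebra
$\fh\subset\fk\subset\ov{\fg}$, let $\cM(\fk)$ be the category of all
$\fk$-modules on which $\fa$ acts diagonalizably, and put
$\E^i_{\fk}=\Ext^i_{\cM(\fk)}$. We recall some standard facts, see
\cite[Section~3.1]{Ku}. The space $\E^\bullet_{\fk}(M,N)$ is the cohomology of
the relative Chevalley--Eilenberg complex
\begin{equation}\label{eqCE}
\Hom_{\fa}\big(\Lambda^\bullet(\fk/\fa)\otimes M,N\big).
\end{equation}
For $\fh\subset\fk'\subset\fk$, Shapiro's lemma says that
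$\E^i_{\fk}(\Ind_{\fk'}^{\fk}M,N)\cong\E^i_{\fk'}(M,N)$. Every weight
$\fk$-module $M$ has a resolution
\begin{equation}\label{eqres}
\dots\to\Ind_{\fh}^{\fk}F_1\to\Ind_{\fh}^{\fk}F_0\to M\to0
\end{equation}
with diagonalizable $\fh$-modules $F_j$. One can take
$F_j=\Lambda^j(\fk/\fh)\otimes M$. If $M$ is finitely generated, one can
instead take all $F_j$ finite dimensional, as $U(\fk)$ is noetherian.

\begin{lemma}\label{lemvan}
Given \eqref{eqres} and $N\in\cM(\fk)$, assume that
$\E^\bullet_{\fh}(\C_\gamma,N)=0$, for all weights $\gamma$ of
$F_0,\dots,F_i$. Then $\E^i_{\fk}(M,N)=0$. The assumption holds if $\fh$ acts
locally finitely on $N$ and none of these $\gamma$ lies in $\supp(N)$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $\E^\bullet_{\fk}(\Ind_{\fh}^{\fk}F_j,N)=0$, for
$j\leq i$. Dimension shifting gives the first claim. The second one holds
since, on each generalized weight space of $N$, some $h-\gamma(h)$ is
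invertible.
\end{proof}

\begin{lemma}\label{lemdual}
Let $M$ and $N$ be weight $\fk$-modules, and let $N$ have finite dimensional
weight spaces. Then $\E^i_{\fk}(M,N)\cong\E^i_{\fk}(N^\circ,M^\circ)$.
\end{lemma}

\begin{proof}
As $N\cong N^{\circ\circ}$, it suffices to show that, for arbitrary weight
modules $X$ and $Y$, the space $\E^\bullet_{\fk}(X,Y^\circ)$ is computed by
the complex $\Hom_{\fa}(\Lambda^\bullet(\fk/\fa)\otimes X\otimes Y,\C)$, which
is symmetric in $X$ and $Y$. For $\fa=\fh$, this is \eqref{eqCE}.

For $\fa=0$, this complex computes $\E^\bullet_{\fk}(X,Y^*)$. The functor
$\E^\bullet_{\fh}(\C_\gamma,{-})$ is given by a finite Koszul complex. So it
commutes with direct sums and products, and it kills $(Y_\eta)^*$ unless
$\eta=-\gamma$. Hence $\E^\bullet_{\fh}(\C_\gamma,Y^*/Y^\circ)=0$, for all
$\gamma$. Lemma~\ref{lemvan} gives $\E^\bullet_{\fk}(X,Y^*/Y^\circ)=0$, as
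required.
\end{proof}

An element $f\in\fg_\beta\otimes A$, $f\neq0$, is $\mathrm{ad}$-nilpotent, so
its powers form an Ore set in $U(\ov{\fg})$, see \cite[Lemma~4.2]{Ma}. The
corresponding localization of a module $M$ has the underlying space
$M[f^{-1}]=\C[f^{\pm1}]\otimes_{\C[f]}M$.

\begin{lemma}\label{lemloc}
Let $X$ and $Y$ be weight $\ov{\fg}$-modules, with $f$ bijective on $Y$.
\begin{enumerate}[$($a$)$]
\item If $f$ is locally nilpotent on $X$, then
$\E^\bullet_{\ov{\fg}}(X,Y)=0$.
\item If $X$ has finite dimensional weight spaces and $f$ is locally nilpotent
on $X^\circ$, then $\E^\bullet_{\ov{\fg}}(Y,X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Localization is an exact functor from $\cM(\ov{\fg})$ to the category of
$\fa$-diagonalizable modules over the localized algebra. It is left adjoint to
the exact restriction functor, so the adjunction extends to extension groups.
Since $Y$ is a restriction and $X[f^{-1}]=0$, we get (a). As $f$ is bijective
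on $Y^\circ$, claim (b) follows from (a) and Lemma~\ref{lemdual}.
\end{proof}

\section{Extension fullness}\label{s3}

\begin{theorem}\label{thmfull}
For $M,N\in\cX$ and $i\geq0$, the natural map
$\Ext^i_{\cX}(M,N)\to\E^i_{\ov{\fg}}(M,N)$ is an isomorphism.
\end{theorem}

For $A=\C$, see \cite{De,CM}. For $\tO$ and Takiff $\mathfrak{sl}_2$, see
\cite[Theorem~6]{MS}. The truncation of weights used below follows \cite{CM}.

\begin{proof}
We first show that, for $i>0$, each $\zeta\in\E^i_{\ov{\fg}}(M,N)$ is killed
by pulling back along some epimorphism $M'\to M$ in $\cX$.

Let $F\subset M$ be a finite dimensional $\ov{\fh}$-submodule generating $M$.
We claim that there is an epimorphism $F'\to F$ of finite dimensional objects
of $\cM(\ov{\fh})$ such that the image of $\zeta$ in $\E^i_{\ov{\fh}}(F',N)$
is zero. If $\fa=0$, let $\mathbf{j}$ be the annihilator of $F$ in the
polynomial algebra $C=U(\ov{\fh})$. As $N$ is a union of finite dimensional
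$C$-modules, the local cohomology
\[
H^i_{\mathbf{j}}(N)=\varinjlim_s\Ext^i_C(C/\mathbf{j}^s,N)
\]
vanishes, see \cite[Theorems~1.3.8 and 6.1.2]{BS}. So we can take
$F'=(C/\mathbf{j}^s)^{\dim F}$, for large $s$. If $\fa=\fh$, apply this
argument, with $C=U(\fh\otimes\m)$, to $F_\gamma$ and $N_\gamma$, for each
$\gamma\in\supp(F)$.

Put $Q=\Ind_{\ov{\fh}}^{\ov{\fb}}F'=U(\ov{\fn}_+)\otimes F'$. Let $Q_k$ be the
sum of all $U(\ov{\fn}_+)_\eta\otimes F'$ with $\eta$ of height at least $k$.
It is a $\ov{\fb}$-submodule of finite codimension. Take $k$ so large that
$\supp(Q_k)+\Z_{\geq0}\Phi^+$ does not meet $\supp(M\oplus N)$. Then the map
$Q\to M$ kills $Q_k$, and we get an epimorphism
\[
M':=\Ind_{\ov{\fb}}^{\ov{\fg}}(Q/Q_k)\to M
\]
in $\cX$. A composition series of $F'$ gives a finite filtration of $Q_k$ by
weight modules $X$. Lemma~\ref{lemvan}, with
$F_j=\Lambda^j(\ov{\fb}/\fh)\otimes X$, shows that
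$\E^\bullet_{\ov{\fb}}(Q_k,N)=0$. Therefore
\[
\E^i_{\ov{\fg}}(M',N)\cong\E^i_{\ov{\fb}}(Q/Q_k,N)\cong
\E^i_{\ov{\fb}}(Q,N)\cong\E^i_{\ov{\fh}}(F',N).
\]
The composite is restriction to $F'$, so the pullback of $\zeta$ to $M'$ is
zero.

Now we use induction on $i$, the case $i=0$ being clear. Let $K$ be the kernel
of $M'\to M$. Then $\zeta$ comes from
$\E^{i-1}_{\ov{\fg}}(K,N)=\Ext^{i-1}_{\cX}(K,N)$, which proves surjectivity.

Let $\eta\in\Ext^i_{\cX}(M,N)$ map to zero. Being a Yoneda class, $\eta$ is
the image of some $\eta'\in\Ext^{i-1}_{\cX}(K'',N)$ under the connecting map
of a short exact sequence $0\to K''\to M''\to M\to0$ in $\cX$. By the long
exact sequence in $\cM(\ov{\fg})$, the class $\eta'$ comes from
$\E^{i-1}_{\ov{\fg}}(M'',N)=\Ext^{i-1}_{\cX}(M'',N)$. Hence $\eta=0$.
\end{proof}

\section{Changing the Borel subalgebra}\label{s4}

\subsection{Rank one}\label{s4.1}

Fix $\alpha\in\Phi\setminus\Phi_0$. Put
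$\fk=\fg_{-\alpha}\oplus\fh\oplus\fg_\alpha$, $B=A/J_\alpha$ and
$d=d_\alpha\geq2$. Choose $b_1=1$ and $b_2,\dots,b_d\in\m$ giving a basis of
$B$ such that each $\m^jB$ is spanned by a part of this basis. Let $R$ be the
symmetric algebra of the vector space $B$. Write $x(a)\in R$ for the linear
element given by $a\in A$, and set $x_i=x(b_i)$. Then $R=\C[x_1,\dots,x_d]$.
The \emph{order} of $x_i$ is the largest $j$ such that the image of $b_i$ lies
in $\m^jB$. This defines a grading of $\C[x_1^{\pm1},\dots,x_d^{\pm1}]$.

For $\gamma\in\fh^*$, let $K_\alpha(\gamma)$ be the Verma module over
$\ov{\fk}/([\fk,\fk]\otimes J_\alpha)$ of highest weight $\gamma+\mu$, with
$\alpha$ as the positive root. We identify it with $R$, so that
$e_{-\alpha}\otimes a$ acts as multiplication by $x(a)$. For $h\in\fh$, the
element $h\otimes a$ acts as
\begin{equation}\label{eqh}
(\gamma+\mu)(h\otimes a)-\alpha(h)D_a,
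\end{equation}
where $D_a$ is the derivation $x(c)\mapsto x(ac)$. With
$\ell(a)=(\gamma+\mu)(h_\alpha\otimes a)$, the element $e_\alpha\otimes a$
sends $x(c_1)\cdots x(c_k)$ to
\begin{equation}\label{eqe}
\sum_r\ell(ac_r)\prod_{j\neq r}x(c_j)
-2\sum_{r<s}x(ac_rc_s)\prod_{j\neq r,s}x(c_j).
\end{equation}

For truncated currents, the first claim of the next lemma is a case of
\cite{Wi}.

\begin{lemma}\label{lemrank}
\begin{enumerate}[$($a$)$]
\item The $\ov{\fk}$-module $K_\alpha(\gamma)$ is simple.
\item Let $X$ be a weight $\ov{\fk}$-module of type $\mu$ with
$\supp(X)\subset\gamma-\Z_{\geq0}\alpha$ and
$\dim X_{\gamma-j\alpha}=O(j^{d-1})$. Then $X$ has finite length, and its
composition factors have the form $K_\alpha(\gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The radical of the form $(a,b)\mapsto\ell(ab)$ on $A$ is a proper ideal, since
$\ell(\m)\neq0$. So it lies in $\m$ and hence equals $J_\alpha$. Let
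$a_1,\dots,a_d\in A$ give the basis of $B$ dual to $b_1,\dots,b_d$. Then $a_1$
annihilates $\m B\neq0$, so $a_1\in\m$.

For $a=a_i$, the first sum in \eqref{eqe} is the operator
$\partial/\partial x_i$. If $i>1$, this operator lowers the order, while the
second sum does not. If $i=1$, it preserves the order, while the second sum
raises it. Hence, if a weight vector $w\neq0$ is killed by
$\fg_\alpha\otimes A$, then its component of lowest order is killed by all
$\partial/\partial x_i$. As $w$ is a homogeneous polynomial, it is a constant.
This proves (a).

Each non-zero subquotient of $X$ contains a highest weight vector. By (a), it
therefore has a subquotient $K_\alpha(\gamma')$. The weight multiplicities of
the latter are $\binom{j+d-1}{d-1}$. So the growth assumption bounds the
length of chains of submodules of $X$, and (b) follows.
\end{proof}

\subsection{Twisting functors}\label{s4.2}

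For a weight $\ov{\fg}$-module $M$ and $\xi\in\fh^*/\Z\alpha$, the space
$M_\xi=\bigoplus_{\gamma\in\xi}M_\gamma$ is a $\ov{\fk}$-module. Let
$\cC_\alpha$ be the category of those $M$ for which each $M_\xi$ has finite
length, with composition factors of the form $K_\alpha(\gamma)$. It is closed
under subquotients. Put $f_i=e_{-\alpha}\otimes b_i$. These elements commute,
and every $M\in\cC_\alpha$ is a free $R$-module, with $x_i$ acting as $f_i$.

For $M\in\cC_\alpha$, set $M^{(0)}=M$ and define $M^{(1)},\dots,M^{(d)}$ by
\begin{equation}\label{eqT}
0\to M^{(j-1)}\to M^{(j-1)}[f_j^{-1}]\to M^{(j)}\to0.
\end{equation}
By induction, $M^{(j-1)}$ is free over $\C[f_j,\dots,f_d]$, so the first map
is indeed injective. Put $T_\alpha M=M^{(d)}$. As an $R$-module,
\begin{equation}\label{eqH}
T_\alpha M\cong H\otimes_RM,\qquad\text{where}\quad
H=\bigotimes_{i=1}^d\C[x_i^{\pm1}]/\C[x_i].
\end{equation}
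This is a variant of Arkhipov's twisting functor \cite{Ar}. Such functors were
used in \cite{Ch,CT} for $A=\C[t]/(t^{n+1})$ and
$\mu(h_\alpha\otimes t^n)\neq0$, which is the case $J_\alpha=0$. We allow
$J_\alpha\neq0$, by localizing in only $d_\alpha$ directions and restricting
to $\cC_\alpha$.

\begin{proposition}\label{propT}
The functor $T_\alpha$ maps $\cC_\alpha$ to $\cC_{-\alpha}$, is exact, and
kills no non-zero module. For $M,N\in\cC_\alpha$, we have:
\begin{enumerate}[$($a$)$]
\item $(1-\ee^{\alpha})^d\,\ch(T_\alpha M)=
\ee^{d\alpha}(1-\ee^{-\alpha})^d\,\ch(M)$;
\item $\ch(T_{-\alpha}T_\alpha M)=\ch(M)$;
\item $\E^i_{\ov{\fg}}(M,N)\cong\E^i_{\ov{\fg}}(T_\alpha M,T_\alpha N)$, for
all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Exactness and non-vanishing follow from \eqref{eqH} and freeness over $R$. The
construction commutes with restriction to $\ov{\fk}$, and it is exact on
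$\ov{\fk}$-modules which are free over $R$. So all claims except (c) follow
from
\begin{equation}\label{eqTK}
T_\alpha K_\alpha(\gamma)\cong K_{-\alpha}(\gamma+d\alpha).
\end{equation}
To prove \eqref{eqTK}, identify the left hand side with $H$. Formula
\eqref{eqh} remains valid after localization, with $D_a$ extended as a
derivation. The lowest weight space of $H$ is spanned by
$x_1^{-1}\cdots x_d^{-1}$ and has weight $\gamma+d\alpha$. For $a\in\m$, the
operator $D_a$ preserves this line and raises the order, so it kills the line.
Thus $\fh\otimes\m$ acts on the line via $\mu$, and
$K_{-\alpha}(\gamma+d\alpha)$ is a subquotient of $H$. The two modules have
the same character, which gives \eqref{eqTK}.

Each $f_j$ is locally nilpotent on $N^\circ$, because the weights of each
$N_\xi$ are bounded above. By Lemma~\ref{lemloc}(b), the middle terms of
\eqref{eqT} have no extensions to $N$. Hence
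\[
\E^i_{\ov{\fg}}(M,N)\cong\E^{i+1}_{\ov{\fg}}(M^{(1)},N)\cong\dots\cong
\E^{i+d}_{\ov{\fg}}(T_\alpha M,N).
\]
Each $f_j$ is also locally nilpotent on $T_\alpha M$, by \eqref{eqH}. Applying
Lemma~\ref{lemloc}(a) to the sequences \eqref{eqT} for $N$, we get
\[
\E^i_{\ov{\fg}}(T_\alpha M,T_\alpha N)\cong
\E^{i+1}_{\ov{\fg}}(T_\alpha M,N^{(d-1)})\cong\dots\cong
\E^{i+d}_{\ov{\fg}}(T_\alpha M,N).
\]
This proves (c).
\end{proof}

\subsection{Twisting simple modules}\label{s4.3}

Call a positive system $P\subset\Phi$ \emph{admissible} if it contains
$\Phi_0^+$. For such $P$, set
\[
\delta_P=\frac12\sum_{\beta\in P}d_\beta\beta,\qquad
\mathbf{D}_P=\ee^{\delta_P}\prod_{\beta\in P}(1-\ee^{-\beta})^{d_\beta}.
\]
Let $L_P(\lambda)$ be the simple $\ov{\fg}$-module with highest weight
$(\lambda-\delta_P)+\mu$ with respect to $P$. In particular,
$L(\lambda,\mu)=L_{\Phi^+}(\lambda+\delta)$.

\begin{proposition}\label{propP}
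The formal sum $\mathbf{D}_P\,\ch(L_P(\lambda))$ and, up to isomorphism, the
spaces $\E^i_{\ov{\fg}}(L_P(\lambda),L_P(\nu))$ do not depend on the
admissible system $P$.
\end{proposition}

\begin{proof}
If $P\neq P''$ are admissible, then some simple root $\alpha$ of $P$ is not in
$P''$. This $\alpha$ is not in $\Phi_0$, and
$P'=(P\setminus\{\alpha\})\cup\{-\alpha\}$ is admissible and closer to $P''$.
So it suffices to compare $P$ with $P'$. We have
$\delta_{P'}=\delta_P-d\alpha$, where $d=d_\alpha$. By
Proposition~\ref{propT}(a) and (c), it remains to show that $L=L_P(\lambda)$
lies in $\cC_\alpha$ and that $T_\alpha L\cong L_{P'}(\lambda)$.

Let $v\in L$ be a highest weight vector and $\gamma=\lambda-\delta_P$. For
$a\in J_\alpha$, the vector $(e_{-\alpha}\otimes a)v$ is killed by
$\fg_\alpha\otimes A$, by the definition of $J_\alpha$. It is killed by
$\fg_\beta\otimes A$, for all other $\beta\in P$, since $\alpha$ is simple. As
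$L$ is simple, this vector is zero. Being $\mathrm{ad}$-nilpotent,
$e_{-\alpha}\otimes a$ thus acts locally nilpotently on $L$.

Only finitely many PBW monomials in a basis of
$\bigoplus_{\beta\in P\setminus\{\alpha\}}\fg_{-\beta}\otimes A$ have their
weight in a given coset of $\Z\alpha$. Hence each $L_\xi$ is finitely
generated over the commutative algebra $U(\fg_{-\alpha}\otimes A)$. By the
previous paragraph, it is finitely generated over $\C[f_1,\dots,f_d]$. Now
Lemma~\ref{lemrank}(b) gives $L\in\cC_\alpha$. Moreover, $L_{\gamma+\Z\alpha}$
is generated by $v$ over $\C[f_1,\dots,f_d]$, so it is isomorphic to
$K_\alpha(\gamma)$.

The module $T_{-\alpha}T_\alpha L$ has type $\mu$ and the same character as
$L$. So it has $L$ as a subquotient and is therefore isomorphic to $L$. Since
$T_{-\alpha}$ is exact and kills no non-zero module, $T_\alpha L$ is simple.
By \eqref{eqTK}, we have
$(T_\alpha L)_{\gamma+\Z\alpha}\cong K_{-\alpha}(\gamma+d\alpha)$. The
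canonical generator of this module is killed by $\fg_{-\alpha}\otimes A$. For
$\beta\in P\setminus\{\alpha\}$, it is killed by $\fg_\beta\otimes A$, because
$L_{\gamma+\beta+\Z\alpha}=0$ implies
$(T_\alpha L)_{\gamma+\beta+\Z\alpha}=0$. Hence it is a highest weight vector
with respect to $P'$. Its $\fh$-weight is
$\gamma+d\alpha=\lambda-\delta_{P'}$, as required.
\end{proof}

\section{Description of blocks}\label{s5}

\subsection{Characters and composition multiplicities}\label{s5.1}

\begin{theorem}\label{thmchar}
For all $\fg$, $A$, $\lambda$ and $\mu$, we have
\[
\ch(L(\lambda,\mu))=\ee^{-\delta}\,\ch(S(\lambda+\delta))
\prod_{\beta\in\Phi^+}(1-\ee^{-\beta})^{-d_\beta}.
\]
Equivalently, $\mathbf{D}_P\,\ch(L_P(\lambda))=\ch(S(\lambda))$, for all
$\lambda$ and all admissible $P$.
\end{theorem}

\begin{proof}
By Proposition~\ref{propP}, the sum $\chi=\mathbf{D}_P\,\ch(L_P(\lambda))$ is
independent of $P$. It is supported on $\lambda-\Z_{\geq0}P$. Take $y=y_A$ as
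in \eqref{eqy}. Both
\[
P_\pm=\Phi_0^+\cup\{\beta\in\Phi:\pm\beta(y)>0\}
\]
are admissible. So, for $\gamma$ in the support of $\chi$, the real number
$(\lambda-\gamma)(y)$ is both non-negative and non-positive, and hence zero.

Consequently, $\chi=\ee^{\delta_{P_+}}\ch(X)$, where $X$ is the
$y$-eigenspace of $L_{P_+}(\lambda)$ containing the highest weight vector. By
the PBW Theorem, $X$ is a simple $\ov{\fl}$-module. As $\mu$ is a character of
$\ov{\fl}\subset\fs$, comparing highest weights gives
$X\cong S(\lambda-\delta_{P_+})\otimes\C_\mu$, where $\fl\otimes\m$ acts on
the first factor by zero. Finally, $\delta_{P_+}$ is $W_0$-invariant and thus
a character of $\fl$. Hence $\chi=\ch(S(\lambda))$.
\end{proof}

Define $\mathbf{p}(\gamma)\in\Z_{\geq0}$ by
$\sum_\gamma\mathbf{p}(\gamma)\ee^{-\gamma}=
\prod_{\beta\in\Phi^+}(1-\ee^{-\beta})^{-\dim I_\beta}$. The next statement
extends \cite[Theorem~1.1]{Ch}, where $A=\C[t]/(t^2)$.

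\begin{corollary}\label{cormult}
We have
\[
[\Delta(\lambda,\mu):L(\nu,\mu)]=\sum_\gamma\mathbf{p}(\gamma)\,
[\Delta^{\fl}(\lambda+\delta-\gamma):S(\nu+\delta)].
\]
\end{corollary}

\begin{proof}
The character of $\Delta(\lambda,\mu)$ is
$\ee^\lambda\prod_{\beta\in\Phi^+}(1-\ee^{-\beta})^{-\dim A}$. The number
$\dim A-d_\beta-\dim I_\beta$ equals $1$ for $\beta\in\Phi_0$, and $0$
otherwise. Hence
\[
\mathbf{D}_{\Phi^+}\ch(\Delta(\lambda,\mu))=
\sum_\gamma\mathbf{p}(\gamma)\,\ch(\Delta^{\fl}(\lambda+\delta-\gamma)).
\]
Expand both sides in the $\ch(S(\nu+\delta))$, using Theorem~\ref{thmchar}.
\end{proof}

\subsection{Reduction to simple objects}\label{s5.2}

Objects of $\cX$ may have infinite length, so we need the following lemma, in
the spirit of \cite{DGK}.

\begin{lemma}\label{lemdev}
Let $M,N\in\cX$ and $i\geq0$. If $\Ext^i_{\cX}(L,L')=0$, for all simple
subquotients $L$ of $M$ and $L'$ of $N$, then $\Ext^i_{\cX}(M,N)=0$.
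\end{lemma}

\begin{proof}
We may assume that $M$ and $N$ are highest weight modules and, by
Theorem~\ref{thmfull}, work with $\E^i=\E^i_{\ov{\fg}}$.

Let $X$ be a finitely generated weight module and $Y$ a weight module with
finite dimensional weight spaces. We claim that $\E^i(X,Y)=0$ if
$\E^i(X,{-})$ kills all simple subquotients of $Y$. Choose a resolution
\eqref{eqres} of $X$ with finite dimensional $F_j$, and let $\Gamma$ be the
finite set of weights of $F_0,\dots,F_i$. We use induction on
$\sum_{\gamma\in\Gamma}\dim Y_\gamma$. If this sum is zero, apply
Lemma~\ref{lemvan}. Otherwise, let $Y'$ be generated by a non-zero vector with
weight in $\Gamma$, and let $Y''$ be a maximal submodule of $Y'$. Then
$Y'/Y''$ is simple, and the inductive assumption applies to $Y''$ and $Y/Y'$.
This proves the claim.

The modules $M$ and $M^\star$ have the same simple subquotients, and
Lemma~\ref{lemdual} gives $\E^i(L',L)\cong\E^i(L,L')=0$. By the same lemma and
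the claim, $\E^i(M,L')\cong\E^i(L',M^\star)=0$. Now apply the claim to $X=M$
and $Y=N$.
\end{proof}

\subsection{Block decomposition}\label{s5.3}

Assume $A\neq\C$, so that $\Phi_0\subset\Phi_1$. Every non-zero ideal meets
the socle of $A$, and every subspace of the socle is an ideal. Therefore
\[
\Phi_1=
\begin{cases}
\{\beta\in\Phi:\mu(h_\beta\otimes z)=0\},&\text{if the socle of $A$ is }\C z;\\
\Phi,&\text{if the socle has dimension at least }2.
\end{cases}
\]
For $\xi\in\fh^*/\Z\Phi_1$, let $\cX(\xi,\mu)$ be the full subcategory of
$\cX$ of modules whose simple subquotients all have the form $L(\lambda,\mu)$
with $\lambda\in\xi$.

\begin{theorem}\label{thmblocks}
For all $\fg$ and all $A\neq\C$, we have
\[
\cX=\bigoplus_{\mu\in(\fh\otimes\m)^*}\ \bigoplus_{\xi\in\fh^*/\Z\Phi_1}
\cX(\xi,\mu),
\]
where $\Phi_1$ depends on $\mu$, and each summand is indecomposable.
\end{theorem}

\begin{proof}
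We may fix the type $\mu$. By Corollary~\ref{cormult}, we have
$\Delta(\lambda,\mu)\in\cX(\xi,\mu)$, for $\lambda\in\xi$.

Let $\lambda-\nu\notin\Z\Phi_1$. We show that
$\Ext^1_{\cX}(L(\lambda,\mu),L(\nu,\mu))=0$. By Lemma~\ref{lemdual}, we may
swap $\lambda$ and $\nu$, and so assume $\nu-\lambda\notin\Z_{\geq0}\Phi^+$.
In any extension, the generalized $\lambda$-weight space is then one
dimensional and killed by $\ov{\fn}_+$. It generates a quotient of
$\Delta(\lambda,\mu)$, which cannot contain $L(\nu,\mu)$. So the extension
splits.

By Lemma~\ref{lemdev}, there are no first extensions between objects of
different summands. There are no homomorphisms either. Every object has a
finite filtration by highest weight modules, each lying in one summand. This
proves the decomposition.

Suppose that $\cX(\xi,\mu)$ is a direct sum of two subcategories. For
$\beta\in\Phi_1\cap\Phi^+$, Corollary~\ref{cormult} gives
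$[\Delta(\lambda,\mu):L(\lambda-\beta,\mu)]\geq\mathbf{p}(\beta)>0$. Verma
modules are indecomposable, so $L(\lambda,\mu)$ and $L(\lambda-\beta,\mu)$ lie
in the same subcategory. Thus one subcategory contains all simple objects. The
other one is zero, since every non-zero object has a simple quotient.
\end{proof}

\section{Extensions between simple modules}\label{s6}

\subsection{Simple modules as induced modules}\label{s6.1}

Call $\mu$ \emph{nested} if the ideals $J_\beta$, $\beta\in\Phi$, are totally
ordered by inclusion. Every $\mu$ is nested if $A=\C[t]/(t^{n+1})$, and also
if $\fg=\mathfrak{sl}_2$.

\begin{lemma}\label{lemgood}
If $\mu$ is nested, there is an admissible $P$ such that $\delta_P$ is
$W_0$-invariant and $J_{\beta+\gamma}=J_\beta\cap J_\gamma$ whenever
$\beta,\gamma,\beta+\gamma\in P$.
\end{lemma}

\begin{proof}
List $A$ and all the $J_\beta$ as
$A=J^{(0)}\supsetneq J^{(1)}\supsetneq\dots\supsetneq J^{(r)}$. For
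$1\leq k\leq r$, put $y_k=y_{J^{(k-1)}}$, see \eqref{eqy}. Let $y_0\in\fh$ be
positive on $\Phi^+$. Let $P$ consist of the roots $\beta$ for which the first
non-zero entry of $(\beta(y_r),\dots,\beta(y_1),\beta(y_0))$ is positive. If
$J_\beta=J^{(k)}$, this entry is $\beta(y_k)$. So $P$ is admissible. The group
$W_0$ fixes $y_1,\dots,y_r$ and hence preserves $P\setminus\Phi_0$ and
$\delta_P$.

Let $\beta,\gamma,\beta+\gamma\in P$ and $J_\beta\cap J_\gamma=J^{(k)}$. By
\eqref{eqcap}, we have $J^{(k)}\subset J_{\beta+\gamma}$. If $k>0$, then
$\beta(y_k)$ and $\gamma(y_k)$ are non-negative and not both zero. So
$J^{(k-1)}\not\subset J_{\beta+\gamma}$. In all cases,
$J_{\beta+\gamma}=J^{(k)}$.
\end{proof}

Fix such a $P$ and set
\[
\fq=\ov{\fh}\oplus\bigoplus_{\beta\in P}
\big((\fg_\beta\otimes A)\oplus(\fg_{-\beta}\otimes J_\beta)\big).
\]
This is a subalgebra. Indeed, brackets of two negative root spaces are covered
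by \eqref{eqcap}. If $\beta,\gamma,\gamma-\beta\in P$, then
$J_\gamma\subset J_{\gamma-\beta}$ by Lemma~\ref{lemgood}, which covers
$[\fg_\beta\otimes A,\fg_{-\gamma}\otimes J_\gamma]$. The remaining brackets
clearly lie in $\fq$. We have
\begin{equation}\label{eqtrans}
\fq+\omega(\fq)=\ov{\fg},\qquad\fq\cap\omega(\fq)=\fs.
\end{equation}
For truncated currents, such subalgebras, and the modules induced from their
characters, are studied in \cite{CFRW,CHZ}.

The map $A\to\C$ sends $\fq$ onto a parabolic subalgebra of $\fg$ with Levi
factor $\fl$. So every $\fl$-module becomes a $\fq$-module, on which $\fu$
acts by zero. Further, $\mu$ is a character of $\fq$. Consider the
$\fq$-module
\[
Y(\lambda)=S(\lambda)\otimes\C_{-\delta_P}\otimes\C_\mu.
\]

\begin{lemma}\label{lemind}
We have $L_P(\lambda)\cong\Ind_{\fq}^{\ov{\fg}}Y(\lambda)$. Moreover,
$L_P(\lambda)^\circ\cong\Ind_{\fs}^{\fq}(Y(\lambda)^\circ)$ as $\fq$-modules.
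\end{lemma}

\begin{proof}
The module $\Ind_{\fq}^{\ov{\fg}}Y(\lambda)$ is a highest weight module with
respect to $P$, with simple quotient $L_P(\lambda)$. By the PBW Theorem and
Theorem~\ref{thmchar}, the two modules have the same character. This proves
the first claim.

Since $L_P(\lambda)^\star\cong L_P(\lambda)$, the module $L_P(\lambda)^\circ$
is the twist of $L_P(\lambda)$ by $\omega$. So it is induced from the
$\omega(\fq)$-module $Y'$ obtained by twisting $Y(\lambda)$. By
\eqref{eqtrans} and the PBW Theorem, its restriction to $\fq$ is
$\Ind_{\fs}^{\fq}Y'$. Finally, $Y'\cong Y(\lambda)^\circ$ over $\fs$, because
$S(\lambda)^\star\cong S(\lambda)$ and $\omega$ changes the signs of
$\delta_P$ and $\mu$.
\end{proof}

\subsection{The main theorem}\label{s6.2}

There are no extensions between modules of different types. For equal types,
we have the following.

\begin{theorem}\label{thmext}
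Let $\mu$ be nested, which is automatic if $A=\C[t]/(t^{n+1})$ or
$\fg=\mathfrak{sl}_2$. Then, for $\cX\in\{\cO,\tO\}$, all
$\lambda,\nu\in\fh^*$ and all $i\geq0$, there is an isomorphism of vector
spaces
\[
\Ext^i_{\cX}(L(\lambda,\mu),L(\nu,\mu))\cong\bigoplus_{p+q=i}
\Ext^p_{\cX^{\fl}}\big(H_q(\fu)\otimes S(\lambda+\delta),S(\nu+\delta)\big).
\]
\end{theorem}

\begin{proof}
Put $\lambda'=\lambda+\delta$ and $\nu'=\nu+\delta$, and take $P$ from
Lemma~\ref{lemgood}. By Theorem~\ref{thmfull} and Proposition~\ref{propP}, the
left hand side is $\E^i_{\ov{\fg}}(L_P(\lambda'),L_P(\nu'))$. We apply
alternately Shapiro's lemma, via Lemma~\ref{lemind}, and Lemma~\ref{lemdual}:
\begin{align*}
\E^i_{\ov{\fg}}(L_P(\lambda'),L_P(\nu'))
&\cong\E^i_{\fq}(Y(\lambda'),L_P(\nu'))\\
&\cong\E^i_{\fq}(L_P(\nu')^\circ,Y(\lambda')^\circ)\\
&\cong\E^i_{\fs}(Y(\nu')^\circ,Y(\lambda')^\circ)\\
&\cong\E^i_{\fs}(Y(\lambda'),Y(\nu')).
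\end{align*}
Tensoring with the character $\delta_P-\mu$ identifies the last space with
$\E^i_{\fs}(S(\lambda'),S(\nu'))$.

Now $\fs=\fl\ltimes\fu$, and $\fu$ acts by zero on both modules. So
\eqref{eqCE} is the total complex of the double complex
\[
\Hom_{\fa}\big(\Lambda^p(\fl/\fa)\otimes\Lambda^q\fu\otimes S(\lambda'),
S(\nu')\big).
\]
Its first differential is that of \eqref{eqCE} for $\fl$. The second one is
induced by the boundary map of $\Lambda^\bullet\fu$. The latter is a complex
of semi-simple $\fl$-modules, so it is the direct sum of $H_\bullet(\fu)$ and
a contractible complex of $\fl$-modules. Hence
\[
\E^i_{\fs}(S(\lambda'),S(\nu'))\cong\bigoplus_{p+q=i}
\E^p_{\fl}\big(H_q(\fu)\otimes S(\lambda'),S(\nu')\big).
\]
It remains to apply Theorem~\ref{thmfull} to the pair $(\fl,\C)$.
\end{proof}

\begin{corollary}\label{corgl}
Let $A\neq\C$ and let $\mu$ be nested. Then the block $\cX(\xi,\mu)$ has
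global dimension $\dim\fu+g$, where $g$ is the global dimension of the direct
summand of $\cX^{\fl}$ formed by the modules with support in $\xi+\delta$.
\end{corollary}

\begin{proof}
For $\lambda\in\xi$, the module $H_q(\fu)\otimes S(\lambda+\delta)$ has
support in $\xi+\delta$ and is zero for $q>\dim\fu$. So Theorem~\ref{thmext}
and Lemma~\ref{lemdev} give the upper bound. The algebra $\fu$ is nilpotent
and its weights add up to zero. Hence $H_{\dim\fu}(\fu)$ is the trivial
$\fl$-module. Objects of $\cX^{\fl}$ have finite length, so $g$ is attained on
a pair of simple modules. The summand with $p=g$ and $q=\dim\fu$ gives the
lower bound.
\end{proof}

\section{Gabriel quivers}\label{s7}

\subsection{The general case}\label{s7.1}

The Gabriel quiver of $\cX(\xi,\mu)$ has vertex set $\xi$, with
$\dim\Ext^1_{\cX}(L(\lambda,\mu),L(\nu,\mu))$ arrows from $\lambda$ to $\nu$.
Put $V=H_1(\fu)=\fu/[\fu,\fu]$. Let
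$\mathbf{K}_\lambda\subset U(\fn_-\cap\fl)$ be the annihilator of the highest
weight vector of $S(\lambda+\delta)$, and set
\[
\mathbf{a}(\lambda,\nu)=\dim\{\varphi\in(V^*)_{\lambda-\nu}:
\mathbf{K}_\lambda\varphi=0\text{ and }\omega(\mathbf{K}_\nu)\varphi=0\}.
\]
Only finitely many weight spaces of $\mathbf{K}_\lambda$ and $\mathbf{K}_\nu$
act non-trivially on $V^*$, and these are kernels of Shapovalov matrices for
$\fl$. So $\mathbf{a}(\lambda,\nu)$ is given by a finite system of linear
equations.

\begin{theorem}\label{thmquiver}
Let $A\neq\C$ and let $\mu$ be nested.
\begin{enumerate}[$($a$)$]
\item The weights of the semi-simple $\fl$-module $V$ lie in $\Phi\cup\{0\}$,
and
\[
V_\beta\cong I_\beta/\m I_\beta,\quad\text{for }\beta\in\Phi,\qquad
V_0\cong(\fh\otimes\m)\Big/\sum_{\beta\in\Phi}h_\beta\otimes I_\beta^2.
\]
\item The number of arrows from $\lambda$ to $\nu$ in the Gabriel quiver of
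$\cX(\xi,\mu)$ is
\[
\dim\Ext^1_{\cX^{\fl}}(S(\lambda+\delta),S(\nu+\delta))
+\mathbf{a}(\lambda,\nu).
\]
\item We have $\mathbf{a}(\lambda,\nu)\leq\dim V_{\nu-\lambda}$, with equality
if $\Delta^{\fl}(\lambda+\delta)$ and $\Delta^{\fl}(\nu+\delta)$ are simple.
\end{enumerate}
\end{theorem}

\begin{proof}
The zero weight space of $[\fu,\fu]$ is $\sum_\beta h_\beta\otimes I_\beta^2$.
Its $\beta$-weight space is the tensor product of $\fg_\beta$ with
$\m I_\beta+\sum I_\gamma I_\eta$, where the sum is over all pairs of roots
with $\gamma+\eta=\beta$. As $\mu$ is nested, we may assume
$I_\gamma\subset I_\eta$. Then $I_\gamma\subset I_\beta$ by \eqref{eqcap}, so
$I_\gamma I_\eta\subset\m I_\beta$. This proves (a).

Put $S=S(\lambda+\delta)$ and $S'=S(\nu+\delta)$. By Theorem~\ref{thmext},
claim (b) says that $\mathbf{a}(\lambda,\nu)$ is the dimension of
\[
\Hom_{\fl}(V\otimes S,S')\cong\Hom_{\fl}(S\otimes(S')^\circ,V^*).
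\]
For finite dimensional $S$ and $S'$, this is a formula from \cite{PRV}. In
general, let $M=\Delta^{\fl}(\lambda+\delta)$ and let $M'$ be the twist of
$\Delta^{\fl}(\nu+\delta)$ by $\omega$. Denote their canonical generators by
$v$ and $v'$. Then $S=M/N$ and $(S')^\circ\cong M'/N'$, where
$N=\mathbf{K}_\lambda v$ and $N'=\omega(\mathbf{K}_\nu)v'$. By the tensor
identity, $M\otimes M'\cong\Ind_{\fh}^{\fl}\C_{\lambda-\nu}$, with generator
$v\otimes v'$. The submodule $N\otimes M'$ is generated by
$N\otimes v'=\mathbf{K}_\lambda(v\otimes v')$. Similarly, $M\otimes N'$ is
generated by $\omega(\mathbf{K}_\nu)(v\otimes v')$. Evaluating homomorphisms
at $v\otimes v'$ now gives (b).

Claim (c) follows from the definition of $\mathbf{a}(\lambda,\nu)$, since
$\mathbf{K}_\lambda=0$ when $\Delta^{\fl}(\lambda+\delta)$ is simple.
\end{proof}

\subsection{Truncated current algebras}\label{s7.2}

Let $A=\C[t]/(t^{n+1})$, with $n\geq1$. Then $I_\beta=(t^{m_\beta})$, where
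$m_\beta$ is the least $m\geq1$ such that $\mu(h_\beta\otimes t^j)=0$, for all
$j\geq m$. Let $\fl_1\supset\fl$ be the Levi subalgebra of $\fg$ with roots
$\Phi_1=\{\beta:m_\beta\leq n\}$, and put
\[
c=\sum_{j=2}^n\dim\big(\fh/\mathrm{span}\{h_\beta:2m_\beta\leq j\}\big).
\]

\begin{corollary}\label{cortrunc}
For every $\mu$, we have $V\cong\fl_1\oplus\C^c$ as $\fl$-modules.
\begin{enumerate}[$($a$)$]
\item The Gabriel quiver of $\cX(\xi,\mu)$ is obtained from that of
$\cX^{\fl}$ on the vertices $\xi+\delta$, shifted by $-\delta$, by adding
$\dim\Hom_{\fl}(\fl_1\otimes S(\lambda+\delta),S(\nu+\delta))$ arrows from
$\lambda$ to $\nu$, and $c$ further loops at each vertex. For
$\lambda\neq\nu$, at most one arrow is added, and only if
$\nu-\lambda\in\Phi_1$.
\item If $\Phi_0=\varnothing$, then the Gabriel quiver of $\cO(\xi,\mu)$
consists of one arrow $\lambda\to\lambda+\beta$, for each $\lambda\in\xi$ and
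$\beta\in\Phi_1$, and of $c+\dim\fh$ loops at each vertex. For $\tO(\xi,\mu)$,
there are $\dim\fh$ more loops at each vertex.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thmquiver}(a), the semi-simple modules $V$ and
$\fl_1\oplus\C^c$ have the same character. Claim (a) follows from
Theorem~\ref{thmext} and Theorem~\ref{thmquiver}(c). In (b), we have
$\fl=\fh$. So $\cO^{\fl}$ is semi-simple, and $\tO^{\fl}$ is the category of
finite dimensional $U(\fh)$-modules.
\end{proof}

\subsection{The algebras $\mathfrak{sl}_2\otimes A$}\label{s7.3}

\begin{corollary}\label{corsl2}
Let $\fg=\mathfrak{sl}_2$, with positive root $\alpha$, and let $A\neq\C$.
\begin{enumerate}[$($a$)$]
\item Let $\mu\neq0$ and $I=I_\alpha$. The Gabriel quiver of $\cO(\xi,\mu)$
consists of $\dim(\m/I^2)$ loops at each vertex, and of $\dim(I/\m I)$ arrows
in each direction between $\lambda$ and $\lambda-\alpha$. For $\tO(\xi,\mu)$,
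there is one more loop at each vertex.
\item Let $\mu=0$ and $r=\dim(\m/\m^2)$. The Gabriel quiver of $\cX(\xi,0)$ is
obtained from that of $\cX^{\mathfrak{sl}_2}$ on the vertices $\xi$ by adding
$r$ loops at each $\lambda\neq0$, and $r$ arrows in each direction between
$\lambda$ and $\lambda-\alpha$ whenever $\lambda(h_\alpha)\notin\{0,1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), we have $\fl=\fh$, and Theorem~\ref{thmquiver} applies directly. In
(b), we have $\fl=\fg$, $\delta=0$ and $V\cong\fg^{\oplus r}$. The ideal
$\mathbf{K}_\lambda$ is generated by $e_{-\alpha}^{k+1}$ if
$k=\lambda(h_\alpha)\in\Z_{\geq0}$, and is zero otherwise. In the adjoint
module, $e_{-\alpha}^{k+1}$ kills the weight space of weight $0$ if and only
if $k\geq1$, and that of weight $\alpha$ if and only if $k\geq2$. Together
with the symmetric statement for $e_\alpha^{k+1}$, this determines all
$\mathbf{a}(\lambda,\nu)$.
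\end{proof}

For $A=\C[t]/(t^2)$, these are the quivers of \cite{MS}, with one exception.
Proposition~27(a) and Corollary~28(c),(d) in the arXiv version of \cite{MS}
include arrows between $\frac12\alpha$ and $-\frac12\alpha$, while
Corollary~\ref{corsl2} gives none. This can be checked directly. An extension
between $L(\frac12\alpha,0)$ and $L(-\frac12\alpha,0)$ splits over
$\mathfrak{sl}_2$, because the central characters differ. The two dimensional
summand is the set of all $\mathfrak{sl}_2$-finite vectors, and this set is a
$\ov{\fg}$-submodule. So an extension with quotient $L(\frac12\alpha,0)$
splits over $\ov{\fg}$. The other direction follows by applying $\star$.

\end{document}
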